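\documentclass[review]{elsarticle}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Cin}{\operatorname{Cin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Decay and revival of the magnetization in the high-energy limit of the Hamiltonian Mean Field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov dynamics of the Hamiltonian Mean-Field model is studied for waterbag initial conditions of large momentum half-width $\Delta p$. A formula for the magnetization is proved which has no adjustable parameter and remains valid after free streaming has failed. The amplitude first decays as $t^{-1}$ and then as $t^{-3/2}$. From times of order $\Delta p(\ln\Delta p)^{1/3}$ it grows again, by a factor which diverges with the energy. This revival is driven by echoes and is described by a universal entire function. The velocity of the two counter-propagating waves is also obtained, and its shift from $\Delta p$ is shown to contain a logarithm.
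\end{abstract}

\end{frontmatter}

\section{Introduction}

Particles coupled by long-range forces do not relax directly to thermal equilibrium~\cite{campa,levin}. A fast collisionless stage leaves them in a Quasi-Stationary State (QSS), whose lifetime grows with their number. The Hamiltonian Mean-Field (HMF) model~\cite{antoni} is the usual testing ground for this scenario. Started from a waterbag, it reaches a magnetized QSS at low energy. At high energy it reaches an almost homogeneous one, in which two small clusters travel in opposite directions~\cite{antoniazzi,bach08,rivera}.

Bachelard, Chandre, Ciani, Fanelli and Yamaguchi~\cite{bach09} computed the Taylor series in time of the magnetization $M$. For a waterbag with initial magnetization $M_0$ and momentum half-width $\Delta p\gg1$, its leading terms sum to
\begin{equation}
M(t)\approx M_0\sinc(\Delta p\,t),\qquad \sinc z=\frac{\sin z}{z}. \label{eq:sinc}
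\end{equation}
To account for the interaction, they replaced $\Delta p$ by $p_r=\sqrt{\Delta p^2-c}$, which they identified with the velocity of the clusters. Matching one coefficient gave $c=5/3$ for $M_0\ll1$, and an additional constant multiple of $M_0$ was suggested for the general case. No error bound or range of validity was derived. Both formulas decay to zero, and so give no indication of why clusters should appear.

Later approaches to the waterbag problem rely on statistical or closure assumptions~\cite{levin,yama11,santini}, or on simulations~\cite{rivera}. Rigorous descriptions of the time evolution concern small and smooth perturbations of stable states. Landau damping holds for all times near homogeneous states~\cite{mouhot,faou}, and for long times near some inhomogeneous ones~\cite{frs}. An inhomogeneous waterbag is discontinuous and far from stationary, and is covered by none of these theorems.

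Here we determine the high-energy evolution with a controlled error, up to and beyond the time at which the decay is reversed. We show that Eq.~(\ref{eq:sinc}) fails at $t\sim\Delta p/\ln\Delta p$, that $c$ grows like $2M_0\ln\Delta p$, and that the two waves are later amplified by their own echoes. The mechanisms involved are known in other settings. Algebraic decay caused by stationary points of a frequency is discussed in Ref.~\cite{boy}. Plasma echoes go back to Ref.~\cite{gould}, and growing chains of echoes were constructed from specially prepared data in Ref.~\cite{bedrossian}. Our amplitude equation is a quadratic relative of the cubic equation of Ref.~\cite{bbp}. To our knowledge, neither this equation nor the resulting law for $M(t)$ has been obtained before.

Section~\ref{sec2} introduces the model and an expansion with an explicit remainder. In Sec.~\ref{sec3} we state the high-energy law, prove it, and deduce the revival of the magnetization.

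\section{Model and methods}
\label{sec2}

\subsection{Vlasov equation}

The HMF Hamiltonian is
$$
H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)].
$$
We take $N\to\infty$ first, and consider distributions which are invariant under $(\theta,p)\mapsto(-\theta,-p)$. The magnetizations $M_n=\iint fe^{in\theta}d\theta dp$, $n\ge1$, are then real. With $M=M_1$, the Vlasov equation reads
$$
\frac{\partial f}{\partial t}+p\frac{\partial f}{\partial\theta}-M(t)\sin\theta\,\frac{\partial f}{\partial p}=0 .
$$
For any initial probability distribution it has a unique global solution, which is transported by the flow of $\ddot\theta=-M(t)\sin\theta$, and $M$ is continuous~\cite{braun}.

\subsection{Initial conditions}

We abbreviate $V=\Delta p$ and $\alpha=\Delta\theta\in(0,\pi)$. The initial distribution is $f_0=\chi(\theta)/(2V)$ on the rectangle $|\theta|\le\alpha$, $|p|\le V$, and zero elsewhere. The profile $\chi$ is a smooth even probability density on $[-\alpha,\alpha]$. We write $\av{\phi}=\int_{-\alpha}^{\alpha}\chi(x)\phi(x)dx$ and assume
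$$
\chi(0)>0,\qquad M_0=\av{\cos x}>0 .
$$
The waterbag is the case $\chi=1/(2\alpha)$, for which $M_0=\sinc\alpha$ takes any value in $(0,1)$. The energy is $U=V^2/6+(1-M_0^2)/2$, and the high-energy limit is $V\to\infty$ at fixed $\chi$.

\subsection{Mixed-coordinate method}

Fix a time $t$ such that
$$
\delta=\int_0^tr|M(r)|\,dr\le\frac18 .
$$
As in the classical theory of generating functions, we label a trajectory by its \emph{initial} angle $x$ and its \emph{final} momentum $p$. Writing $\theta(s)=x+ps+\zeta(s)$ with $\zeta(0)=\dot\zeta(t)=0$, we have
\begin{equation}
\zeta(s)=\int_0^t\min(s,r)M(r)\sin[x+pr+\zeta(r)]\,dr. \label{eq:zeta}
\end{equation}
For real $x$ this is a contraction, so each $(x,p)$ labels exactly one trajectory. For complex $x$ with $|\im x|\le1$ it is a contraction on the ball $\sup|\zeta|\le1$, because $\cosh2<4$. Hence $\zeta$ is holomorphic in this strip and $|\zeta|\le4\delta$. By Cauchy's inequality, any bound in the strip also holds for the $x$-derivative on the real axis.

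The initial momentum is $p+K(x,p)$, where $K=\dot\zeta(0)$. The Wronskian $\theta_x\dot\theta_p-\dot\theta_x\theta_p$ is independent of $s$, and its values at $s=0$ and $s=t$ give
\begin{equation}
K_p=\zeta_x(t),\qquad |K_p|\le1/2. \label{eq:Kp}
\end{equation}
The upper edge of the bag is therefore a graph $p=P(x)$, defined by $P+K(x,P)=V$. By symmetry the lower edge is $p=-P(-x)$. Changing variables from the initial to the final momentum, we get the exact formula
\begin{equation}
M_n(t)=\frac1{2V}\av{\int_{-P(-x)}^{P(x)}\frac1{in}\,\partial_x e^{in[x+pt+\zeta(t)]}\,dp}. \label{eq:exact}
\end{equation}

We now expand $\zeta$, with a remainder which is integrable over all $p$. Set
$$
Z(s)=\int_s^tM(r)e^{ipr}dr,\qquad q(s)=\int_s^t|Z|^2dr,
$$
$$
\nu(p)=\int_0^t|Z|\,ds,\qquad \nu_2(p)=\int_0^tq\,ds=\int_0^ts|Z|^2ds,\qquad \beta=\int_0^t\|M\|_{L^2(s,t)}\,ds .
$$
Then $\nu\le\delta$ and $s|Z|\le\delta$, so that $\nu_2\le\delta\nu$. Plancherel's theorem, Minkowski's inequality and $s\|M\|_{L^2(s,t)}\le\beta$ give
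\begin{equation}
\int_{\mathbb R}\nu^2dp\le2\pi\beta^2,\qquad \int_{\mathbb R}\nu_2\,dp\le2\pi\beta^2. \label{eq:planch}
\end{equation}
Let $h(s,x)=\int_s^tM(r)\sin(x+pr)dr$. This function and its $x$-derivatives are bounded by $C|Z(s)|$ for $|\im x|\le2$. An integration by parts in the derivative of Eq.~(\ref{eq:zeta}) yields
\begin{equation}
\dot\zeta(s)=h(s,x+\zeta(s))+\int_s^th_x(r,x+\zeta(r))\,\dot\zeta(r)\,dr. \label{eq:ibp}
\end{equation}
Gronwall's lemma, applied to $\int_s^t|Z||\dot\zeta|\,dr$, bounds this integral by $Cq(s)$. Consequently
\begin{equation}
|\zeta|\le C\nu,\qquad |K-h(0,x)|\le Cq(0). \label{eq:Kh}
\end{equation}
The terms of first and second order in $M$ vanish at $s=0$ and satisfy $\dot\zeta_1=h$ and $\dot\zeta_2=h_x\zeta_1+\int_s^th_xh\,dr$. Equivalently,
\begin{align*}
\zeta_1(s)&=\int_0^t\min(s,r)M(r)\sin(x+pr)\,dr,\\
\zeta_2(s)&=\int_0^t\min(s,r)M(r)\cos(x+pr)\,\zeta_1(r)\,dr.
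\end{align*}
Taylor's formula in Eq.~(\ref{eq:ibp}), together with $\int_s^t|Z|q\,dr\le\nu q(s)$, gives successively
\begin{align*}
|\dot\zeta-\dot\zeta_1|&\le C(\nu|Z|+q), & |\zeta-\zeta_1|&\le C(\nu^2+\nu_2),\\
|\dot\zeta-\dot\zeta_1-\dot\zeta_2|&\le C[(\nu^2+\nu_2)|Z|+\nu q], & |\zeta-\zeta_1-\zeta_2|&\le C\delta(\nu^2+\nu_2).
\end{align*}
Hence, in the strip,
\begin{equation}
e^{in\zeta}=1+in\zeta_1+\Big(in\zeta_2-\frac{n^2}2\zeta_1^2\Big)+O\big(\delta(\nu^2+\nu_2)\big), \label{eq:expo}
\end{equation}
where the term in parentheses is $O(\nu^2+\nu_2)$. We insert this into Eq.~(\ref{eq:exact}), write the sines and cosines as exponentials, and define
\begin{equation}
W_k(\xi)=\frac1{2V}\av{e^{ikx}\int_{-P(-x)}^{P(x)}e^{ip\xi}dp}=\frac{\av{\sin[kx+\xi P(x)]}}{V\xi}. \label{eq:W}
\end{equation}
With $j,j'=\pm1$, and using Eq.~(\ref{eq:planch}) for the remainder, we obtain
\begin{align}
M_n(t)={}&W_n(nt)+\sum_j\frac{j(n+j)}2\int_0^trM(r)W_{n+j}(nt+jr)\,dr\nonumber\\
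&+\sum_{j,j'}\frac{n+j+j'}4\iint_{0<r<s<t}[j'r^2+j(1+nj')rs]\,M(r)M(s)\nonumber\\
&\qquad\qquad\times W_{n+j+j'}(nt+jr+j's)\,dr\,ds+O\Big(\frac{\delta\beta^2}V\Big). \label{eq:master}
\end{align}
This holds at any energy, as long as $\delta\le1/8$. The displacement of the edge is kept to all orders in $W_k$. At order $t^2$, Eq.~(\ref{eq:master}) returns the coefficient given in Table~1 of Ref.~\cite{bach09}.

\section{Analytical results}
\label{sec3}

Let $c$ be the unique positive root of
\begin{equation}
c=\av{\cos x\,\ln\frac{4V^2}{c\,(1-\cos x)}}, \label{eq:c}
\end{equation}
so that $c=2M_0\ln V-M_0\ln\ln V+O(1)$. For the waterbag the equation reads
$$
c=1+M_0+M_0\ln\frac{4\Delta p^2}{c\,(1-\cos\Delta\theta)} .
$$
We also define
\begin{equation}
A=\frac c{2V},\qquad p_r=V-A,\qquad t_*=\frac V\pi\left(\frac{16\,c}{M_0^2\chi(0)^2}\right)^{1/3}, \label{eq:scales}
\end{equation}
$$
P_0(x)=V-A\cos x,\qquad J(y)=\av{\cos x\;e^{-iy\cos x}} .
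$$
Finally, let $\Psi$ be the entire function determined by
\begin{equation}
\Psi(z)=1+z\int_0^{1/2}\frac{\tau^{1/2}}{(1-\tau)^{3/2}}\,\Psi\big(\tau^{3/2}z\big)\,\Psi\big((1-\tau)^{3/2}z\big)\,d\tau. \label{eq:Psi}
\end{equation}
It does not depend on any parameter. Our main result is the following.

\medskip
\emph{There are positive constants $C$, $\kappa$ and $V_0$, depending only on $\chi$, such that for $V\ge V_0$ and $0<t\le\kappa\,t_*\ln c$,}
\begin{equation}
M(t)=\frac1{Vt}\left\{\im\Big[e^{iVt}J(At)\,\Psi\big(e^{-i\pi/4}(t/t_*)^{3/2}\big)\Big]+\mathcal R(t)\right\}, \label{eq:main}
\end{equation}
\begin{equation}
|\mathcal R(t)|\le Ce^{Ct/t_*}\,\frac{\ln^2c}{c}\,\sqrt{\frac{At}{1+At}}. \label{eq:err}
\end{equation}
\emph{For $n\ge2$, with constants which may also depend on $n$,}
\begin{equation}
M_n(t)=\frac1{nVt}\big\{\av{\cos nx\,\sin[ntP_0(x)]}+\mathcal R_n(t)\big\}, \label{eq:Mn}
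\end{equation}
\emph{where $\mathcal R_n$ satisfies the same bound.}
\medskip

The picture behind these formulas is simple. The first oscillations of $M$ bend the edge of the bag into the curve $P_0$, which produces the factor $J$. The minimum of $P_0$ emits a slowly decaying wave of velocity $p_r$. When this wave acts on the bulk at two times $r$ and $s$, an echo appears at time $r+s$, and these echoes add up to $\Psi$. The proof occupies Secs.~\ref{sec:Psi}--\ref{sec:HE}.

\subsection{The echo function}
\label{sec:Psi}

Equation~(\ref{eq:Psi}) has a unique power series solution $\sum d_nz^n$, with $d_0=1$ and
\begin{equation}
d_{n+1}=\sum_{j+k=n}d_jd_k\int_0^{1/2}\tau^{(3j+1)/2}(1-\tau)^{3(k-1)/2}d\tau>0. \label{eq:dn}
\end{equation}
For instance, $d_1=2-\pi/2$.

To prove convergence, take $\Gamma=25$ and define $\bar\Psi(\sigma^{3/2})=3e^{\Gamma\sigma}(1+\Gamma\sigma)^{-2}$ for $\sigma\ge0$. We have $1\le\frac4{3e}\bar\Psi$ and $\int_0^\infty r^{1/2}(1+r)^{-2}dr=\pi/2$. The right-hand side of Eq.~(\ref{eq:Psi}), evaluated on $\bar\Psi$, is therefore at most
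$$
\Big(\frac4{3e}+3\cdot2^{7/2}\,\frac\pi2\,\Gamma^{-3/2}\Big)\bar\Psi<\bar\Psi .
$$
By induction all partial sums lie below $\bar\Psi$ on the positive axis. Thus $\Psi$ is entire and
\begin{equation}
|\Psi(z)|\le3\exp(\Gamma|z|^{2/3}). \label{eq:upper}
\end{equation}

Keeping only $j=0$ in Eq.~(\ref{eq:dn}) gives $d_{n+1}/d_n\ge[\sqrt\pi/2+o(1)](3n/2)^{-3/2}$. For any $\gamma<\gamma_0=(\pi/4)^{1/3}$ and large $n$, it follows that $d_n\ge(2e\gamma/3n)^{3n/2}$. The single term with $n=\lfloor2\gamma\sigma/3\rfloor$ then shows that
\begin{equation}
\Psi(\sigma^{3/2})\ge e^{\gamma\sigma}/C_\gamma,\qquad\sigma\ge0. \label{eq:lower}
\end{equation}

\subsection{The edge of the waterbag}
\label{sec:edge}

We use the notation
$$
\sigma=t/t_*,\qquad y=At,\qquad L=\ln c,\qquad m=\frac1{V\sqrt A},
$$
$$
\mu(t)=\frac1{Vt\sqrt{1+At}}\le m\,t^{-3/2},\qquad w(t)=\sqrt{At}\;\mu(t).
$$
Up to constant factors, $y$ equals $c^{4/3}\sigma$ and $m/V$ equals $t_*^{-3/2}$. We write $X\lesssim Y$, or $X=\mathcal O(Y)$, when $|X|\le Ce^{C\sigma}Y$ with $C$ independent of $V$, $t$ and $\kappa$. In particular $y\lesssim c^{4/3}$. For $\sigma\le\kappa L$, a quantity which is $\lesssim$ a negative power of $c$ tends to zero uniformly as $V\to\infty$, provided $\kappa$ is small. This remark is used finitely many times, and fixes $\kappa$ and $V_0$.

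The method of stationary phase gives, for fixed $k$ and all $y>0$,
\begin{equation}
\left|\av{e^{ikx\pm iy\cos x}}\right|\le\frac C{\sqrt{1+y}},\qquad J(y)=\chi(0)\sqrt{\frac{2\pi}y}\,e^{i\pi/4-iy}+O\Big(\frac1y\Big). \label{eq:sp}
\end{equation}
Put $\psi(t)=\Psi(e^{-i\pi/4}\sigma^{3/2})$. By Eq.~(\ref{eq:upper}), $\psi-1\lesssim y^{3/2}/c^2$ and $t\dot\psi\lesssim1$. The approximations of $M$ without and with echoes are
$$
F_0(t)=\frac{\im[e^{iVt}J(y)]}{Vt}=\frac{\av{\cos x\,\sin[tP_0(x)]}}{Vt},\qquad F(t)=\frac{\im[e^{iVt}J(y)\psi(t)]}{Vt}.
$$
Let $E=M-F$ and $\epsilon=|E|/w$. Equation~(\ref{eq:err}) is the statement $\epsilon\lesssim L^2/c$.

The function $\epsilon$ is continuous. It tends to zero as $t\to0$, because $E$ stays bounded while $w$ diverges. We may therefore argue by continuity, and assume that
\begin{equation}
\epsilon\le c^{-3/4}\quad\mbox{on }(0,t],\qquad t\le\kappa t_*L. \label{eq:boot}
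\end{equation}
It suffices to deduce $\epsilon(t)\lesssim L^2/c$, which is a strictly better bound.

From Eqs.~(\ref{eq:upper}), (\ref{eq:sp}) and (\ref{eq:boot}) we have
\begin{equation}
|M(r)|+|F(r)|\le Ce^{\Gamma r/t_*}\mu(r),\qquad r\le t. \label{eq:apriori}
\end{equation}
In particular $Z(s)\lesssim V^{-1}\operatorname{arsinh}[(As)^{-1/2}]$ and $\|M\|^2_{L^2(s,t)}\lesssim1/[V^2s(1+As)]$. Integrating these bounds, we find
\begin{equation}
\delta\lesssim\frac y{c\sqrt{1+y}}\lesssim c^{-1/3},\qquad\beta\lesssim mL,\qquad q(0)\lesssim\frac L{cV}, \label{eq:sizes}
\end{equation}
so the expansion of Sec.~\ref{sec2} applies. Moreover,
$$
\int_0^t|M-F_0|\,ds\lesssim\frac1V\Big(\frac L{c^{3/4}}+\frac y{c^2}\Big)\lesssim\frac1{Vc^{2/3}} .
$$

\emph{Position of the edge.} By Eq.~(\ref{eq:Kh}), for real $x$,
\begin{equation}
K(x,p)=a(p)\cos x+\tilde a(p)\sin x+R,\qquad |R|+|R_x|\lesssim\frac1{Vc^{2/3}}, \label{eq:Kdec}
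\end{equation}
where $a=\int_0^tF_0\sin(ps)\,ds$ and $\tilde a=\int_0^tF_0\cos(ps)\,ds$. Since the sine integral is bounded, $|\tilde a|\le C/V$. For $a$ we introduce $\Cin z=\int_0^z(1-\cos\tau)d\tau/\tau=\ln(1+z)+O(1)$, which gives
\begin{equation}
2Va(p)=\av{\cos x\,\big[\Cin((P_0+p)t)-\Cin(|P_0-p|t)\big]}. \label{eq:a}
\end{equation}
Let $|p-V|\le2A$. The average of $\big|\ln(|P_0-p|/A)\big|$ is then bounded uniformly in $p$, and so
$$
2Va(p)=M_0\ln\frac{1+Vt}{1+At}+O(1).
$$
Equation~(\ref{eq:c}) gives $2VA=M_0\ln(V/A)+O(1)$. Hence $|K|<2A$ in this range of $p$, and the root $P(x)$ lies in it. We conclude that
\begin{equation}
|P-V|<2A,\qquad|P-P_0|+|K_x(x,P)+A\sin x|\le\frac CV\ln\Big(3+\frac1y\Big). \label{eq:Pest}
\end{equation}

For $y\ge1$ we need more accuracy at $x=0$. Take $p=p_r$ in Eq.~(\ref{eq:a}), so that $P_0-p_r=A(1-\cos x)$. As the upper limit $t$ tends to infinity, dominated convergence shows that the right-hand side tends to
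$$
\av{\cos x\,\ln\frac{P_0+p_r}{A(1-\cos x)}}=c+O(A/V).
$$
This is the origin of Eq.~(\ref{eq:c}). The tail $\int_t^\infty|F_0|\,ds$ is at most $C/(V\sqrt y)$. Therefore $K(0,p_r)-A\lesssim1/(V\sqrt y)$, and by Eq.~(\ref{eq:Kp}),
\begin{equation}
P(0)-p_r\lesssim\frac1{V\sqrt y},\qquad t\,|P(0)-p_r|\lesssim c^{-1/3}. \label{eq:P0}
\end{equation}

\emph{Oscillatory integrals along the edge.} We claim that for fixed $k$ and $|\xi|\le(n+2)t$,
\begin{equation}
\av{e^{ikx+i\xi P}}-\av{e^{ikx+i\xi P_0}}\lesssim\frac{L^2}c\sqrt{\frac y{1+y}}. \label{eq:osc}
\end{equation}
For $y\le1$ this follows from Eq.~(\ref{eq:Pest}), since $t|P-P_0|\le C(y/c)\ln(3+1/y)$. For $y\ge1$ the two phases need not be close, and we change variables instead.

We have $P'=-K_x/(1+K_p)$, where $|K_p|\le C\nu$ by Eqs.~(\ref{eq:Kp}) and (\ref{eq:Kh}). Thus
\begin{equation}
|P'(x)-A\sin x|\le CA\big[c^{-1}+|x|\,\nu(P(x))\big]. \label{eq:Pprime}
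\end{equation}
Put $x_0=L/c$ and consider $x_0\le x\le\alpha$; negative $x$ are treated in the same way. On this interval $P'=(1+\rho)A\sin x$, with $\rho\to0$ uniformly. In particular $P$ is increasing there. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:planch}) give
\begin{equation}
\int_{x_0}^\alpha|\rho|\,dx\le\frac{CL}c+C\Big(\int_{\mathbb R}\nu^2dp\Big)^{1/2}\Big(\int_{x_0}^\alpha\frac{dx}{P'}\Big)^{1/2}\lesssim\frac{L^{3/2}}c. \label{eq:rho}
\end{equation}
Define $u(x)$ by $P(x)-P(0)=A(1-\cos u)$. Integrating Eq.~(\ref{eq:Pprime}) from $0$ to $x$, we get
$$
|\cos u-\cos x|\le o(x_0^2)+\int_{x_0}^xx'|\rho(x')|\,dx'=o(x^2).
$$
Since $\alpha<\pi$, the function $u$ is well defined in $(0,\pi)$, and $u/x\to1$ uniformly. Using also $u'=(1+\rho)\sin x/\sin u$, we obtain
$$
|u-x|\le\frac Cx\Big(x_0^2+\int_{x_0}^xx'|\rho|\,dx'\Big),\qquad|u'-1|\le C\Big(|\rho|+\frac{|u-x|}x\Big).
$$
Exchanging the order of integration and using Eq.~(\ref{eq:rho}), we find
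$$
\sup|u-x|+\int_{x_0}^\alpha|u'-1|\,dx\le C\Big(x_0+\int_{x_0}^\alpha|\rho|\,dx\Big)\lesssim\frac{L^2}c .
$$
We extend $\chi$ beyond $\alpha$ as a Lipschitz function. We can then discard $|x|<x_0$, replace $\chi(x)e^{ikx}dx$ by $\chi(u)e^{iku}du$, and restore the limits of integration, at a total cost $\mathcal O(L^2/c)$ which is uniform in $\xi$:
$$
\av{e^{ikx+i\xi P}}=e^{i\xi[P(0)-p_r]}\av{e^{ikx+i\xi P_0}}+\mathcal O(L^2/c).
$$
By Eqs.~(\ref{eq:sp}) and (\ref{eq:P0}), dropping the prefactor costs $\mathcal O(1/c)$. This proves Eq.~(\ref{eq:osc}).

Since $\sqrt{1+y}\,L^2/c\lesssim L^2c^{-1/3}$, Eqs.~(\ref{eq:W}), (\ref{eq:sp}) and (\ref{eq:osc}) imply
\begin{equation}
|W_k(\xi)|\le C\mu(|\xi|),\qquad W_n(nt)=\frac{\av{\cos nx\,\sin(ntP_0)}}{nVt}+\mathcal O\Big(\frac{L^2}cw\Big). \label{eq:West}
\end{equation}

\subsection{High-energy limit}
\label{sec:HE}

We now go through the terms of Eq.~(\ref{eq:master}). By Eq.~(\ref{eq:sizes}), the remainder satisfies
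$$
\frac{\delta\beta^2}V\lesssim\frac{y^{3/2}}{c^2}\,\frac{L^2}c\,w\lesssim\frac{L^2}c\,w .
$$
Every integral in which the argument of $W$ is at least $t$ is bounded by $C\delta\mu(t)\lesssim w/c$. For $n\ge2$ this covers all the integrals with a nonzero coefficient. Equation~(\ref{eq:Mn}) will thus follow as soon as the bound~(\ref{eq:boot}) is established.

For $n=1$, the linear term with $j=-1$ has coefficient zero. Only the terms with $j'=-1$ remain:
\begin{equation}
\frac14\iint_{0<r<s<t}r^2M(r)M(s)\,[W_{-1}(t-r-s)-W_1(t+r-s)]\,dr\,ds. \label{eq:rest}
\end{equation}
Several errors below have the common size
$$
D=\frac{m^3}{\sqrt t}=\frac{m^2}{V\sqrt y}=\frac{4\sqrt{1+y}}{c^2}\,w\lesssim c^{-4/3}w .
$$
We bound $\mu(r)$ by $mr^{-3/2}$ and rescale the times by $t$. The function $r^{1/2}s^{-3/2}(1+r-s)^{-3/2}$ is integrable on $0<r<s<1$, so the $W_1$ term is $\mathcal O(D)$. The function $r^{1/2}s^{-3/2}|1-r-s|^{-3/2}$ is integrable on the two triangles $0<r<s<1/2$ and $1/2<r<s<1$, which meet the line $r+s=1$ only at a vertex. These triangles also contribute $\mathcal O(D)$.

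What is left of Eq.~(\ref{eq:rest}) is the square $r<t/2<s$, which contains the echo condition $r+s=t$. We have shown that
\begin{equation}
M(t)=F_0(t)+Q[M,M]+\mathcal O(L^2w/c), \label{eq:reduced}
\end{equation}
where
\begin{align}
Q[X,Y]&=\frac14\int_0^{t/2}dr\int_{t/2}^tds\;r^2X(r)Y(s)W_{-1}(t-r-s)\nonumber\\
&=\frac1{8V}\av{e^{-ix}\int_{-P(-x)}^{P(x)}e^{ipt}\hat X(p)\hat Y(p)\,dp}. \label{eq:Q}
\end{align}
Here $\hat X=\int_0^{t/2}r^2Xe^{-ipr}dr$ and $\hat Y=\int_{t/2}^tYe^{-ips}ds$. Plancherel's theorem gives
\begin{equation}
|Q[X,Y]|\le\frac\pi{4V}\,\|r^2X\|_{L^2(0,t/2)}\,\|Y\|_{L^2(t/2,t)}. \label{eq:Qbound}
\end{equation}

\emph{The echo of the approximate solution.} We show that $Q[F,F]=F-F_0+\mathcal O(D)$. Define
$$
F_1(t)=2\re\big[b(t)e^{ip_rt}\big],\qquad b(t)=b_0t^{-3/2}\psi(t),\qquad b_0=\chi(0)\sqrt{\pi/2}\;m\,e^{-i\pi/4}.
$$
By Eq.~(\ref{eq:sp}), $F(r)-F_1(r)\lesssim mr^{-3/2}(Ar)^{-1/2}$. Equation~(\ref{eq:Qbound}) then gives $Q[F,F]=Q[F_1,F_1]+\mathcal O(D)$.

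For $X=Y=F_1$, one integration by parts in each factor yields
$$
\hat X(p)\hat Y(p)\lesssim m^2t\,\big(1+t\,\big||p|-p_r\big|\big)^{-2}.
$$
Extending the $p$-integral in Eq.~(\ref{eq:Q}) to the whole line therefore produces an error
$$
\lesssim\frac{m^2}V\av{\frac1{1+t\,[P(x)-p_r]_+}}\lesssim\frac{m^2}{V\sqrt y}=D .
$$
The last step is trivial for $y\le1$. For $y\ge1$ it follows from $t[P(x)-p_r]\ge yx^2/C-1$, which holds for $|x|\ge x_0$ by Eqs.~(\ref{eq:P0}) and (\ref{eq:Pprime}). Fourier inversion now gives
$$
Q[F,F]=g\int_0^{t/2}r^2F_1(r)F_1(t-r)\,dr+\mathcal O(D),\qquad g=\frac{\pi M_0}{4V}.
$$
The products of $b$ with $\bar b$ carry the phase $e^{\pm2ip_rr}$. After an integration by parts they contribute $\mathcal O\big(m^2/[V(1+Vt)]\big)$, which is $\mathcal O(D)$.

The definition~(\ref{eq:scales}) of $t_*$ is equivalent to $gb_0t^{3/2}=e^{-i\pi/4}\sigma^{3/2}$. Equation~(\ref{eq:Psi}) thus becomes
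$$
g\int_0^{t/2}r^2b(r)b(t-r)\,dr=b_0t^{-3/2}[\psi(t)-1].
$$
On the other hand, Eq.~(\ref{eq:sp}) and $\psi-1\lesssim y^{3/2}/c^2$ give
$$
F-F_0=2\re\big[b_0t^{-3/2}(\psi-1)e^{ip_rt}\big]+\mathcal O(D).
$$
This proves the claim, and Eq.~(\ref{eq:reduced}) reduces to
\begin{equation}
E(t)=Q[M,E]+Q[E,F]+\mathcal O(L^2w/c). \label{eq:E}
\end{equation}

\emph{Closing the estimate.} Let $\Lambda=(\Gamma+1)/t_*$. With $\xi=t-r-s$, we write $1=e^{\Lambda t}e^{-\Lambda r}e^{-\Lambda s}e^{-\Lambda\xi}$ in the first line of Eq.~(\ref{eq:Q}). By Eq.~(\ref{eq:West}),
$$
\int_{-t}^t|e^{-\Lambda\xi}-1|\,|W_{-1}(\xi)|\,d\xi\le\frac{C\Lambda e^{\Lambda t}}V\sqrt{\frac tA}\lesssim\frac1{Vc^{2/3}} .
$$
Young's inequality and Eq.~(\ref{eq:Qbound}) then give the weighted bound
$$
|Q[X,Y]|\le\frac CV\,e^{\Lambda t}\,\|r^2e^{-\Lambda r}X\|_{L^2(0,t/2)}\,\|e^{-\Lambda s}Y\|_{L^2(t/2,t)} .
$$
From Eq.~(\ref{eq:apriori}),
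$$
\|r^2e^{-\Lambda r}M\|_{L^2(0,t/2)}\le Cmt_*,\qquad\|e^{-\Lambda s}F\|_{L^2(t/2,t)}\le Ce^{-\sigma/2}m/t .
$$
We also have $w(s)\le2w(t)$ for $t/2\le s\le t$, and $r^2w(r)\le t^2w(t)$ for $r\le t$. Since $m/V\le Ct_*^{-3/2}$, Eq.~(\ref{eq:E}) implies
$$
\epsilon(t)\le Ce^{C\sigma}\frac{L^2}c+C\left(\frac1{t_*}\int_0^te^{2\Lambda(t-s)}\epsilon(s)^2ds\right)^{1/2}.
$$
The same inequality holds at all earlier times. Gronwall's lemma, applied to $e^{-2\Lambda t}\epsilon^2$, gives $\epsilon(t)\lesssim L^2/c$. For small $\kappa$ and large $V$ this is less than $c^{-3/4}/2$. The bound~(\ref{eq:boot}) therefore holds on the whole interval, and Eqs.~(\ref{eq:main})--(\ref{eq:Mn}) are proved.

\subsection{Decay and revival of the magnetization}

For $t\ll1/A$, that is $t\ll V/\ln V$, we have $J\approx M_0$ and $\Psi\approx1$, and Eq.~(\ref{eq:main}) reduces to the law~(\ref{eq:sinc}). The exact order of the error of that law is
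\begin{equation}
\frac1C\,\frac{\ln V}{V^2}\le\sup_{t\le t_*}|M(t)-M_0\sinc(Vt)|\le C\,\frac{\ln V}{V^2}. \label{eq:sharp}
\end{equation}
For the upper bound, Eq.~(\ref{eq:Pest}) gives $|W_1(t)-M_0\sinc(Vt)|\le2A/V$. The linear term of Eq.~(\ref{eq:master}) is at most $C\delta\mu\le C/V^2$. By Eqs.~(\ref{eq:planch}) and (\ref{eq:expo}), all the other terms together are at most $C\beta^2/V\le CL^2/(cV^2)$. For the lower bound, evaluate Eq.~(\ref{eq:main}) over one oscillation near $t=y/A$, for a fixed $y$ with $J(y)\ne M_0$.

For $1/A\ll t\ll t_*$, Eqs.~(\ref{eq:main}) and (\ref{eq:sp}) give
$$
M(t)=\frac{\chi(0)\sqrt{2\pi}}{V\sqrt A\;t^{3/2}}\Big[\cos\Big(p_rt-\frac\pi4\Big)+o(1)\Big].
$$
The potential $-M\cos\theta$ is then a pair of waves of velocities $\pm p_r$, where
\begin{equation}
p_r=\sqrt{\Delta p^2-c}+O\Big(\frac{c^2}{\Delta p^3}\Big)=\Delta p-M_0\frac{\ln\Delta p}{\Delta p}+O\Big(\frac{\ln\ln\Delta p}{\Delta p}\Big). \label{eq:pr}
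\end{equation}
This has the form proposed in Ref.~\cite{bach09}, but $c$ is fixed by Eq.~(\ref{eq:c}) and diverges with the energy. In addition, the envelope decays as $t^{-3/2}$, which no choice of frequency in Eq.~(\ref{eq:sinc}) can reproduce.

For later times, let $\overline M(t)$ be the maximum of $|M|$ over the period $[t-2\pi/p_r,t]$. For $1\le\sigma\le\kappa L$, Eqs.~(\ref{eq:main}), (\ref{eq:err}) and (\ref{eq:sp}) give
\begin{equation}
\overline M(\sigma t_*)=\frac{\pi^2M_0\chi(0)^2}{2cV^2\,\sigma^{3/2}}\Big[\big|\Psi(e^{-i\pi/4}\sigma^{3/2})\big|+\mathcal O(L^2c^{-1/3})\Big]. \label{eq:env}
\end{equation}
The error tends to zero uniformly. The rescaled amplitude therefore converges to a curve which is the same for all profiles $\chi$.

It remains to show that $\Psi$ grows along this ray, where the terms of its series are no longer positive. The function $G(\sigma)=\Psi(\sigma^{3/2})$ is holomorphic in the sector $|\arg\sigma|<\pi/6$ and satisfies $|G|\le3e^{\Gamma|\sigma|}$. Because the $d_n$ are real, its modulus on both sides of the sector is $|\Psi(e^{-i\pi/4}|\sigma|^{3/2})|$. If this were $O(e^{\lambda|\sigma|})$, the Phragm\'en--Lindel\"of principle would make $G(\sigma)e^{-2\lambda\sigma/\sqrt3}$ bounded in the sector. Comparison with Eq.~(\ref{eq:lower}) gives
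\begin{equation}
\limsup_{\sigma\to\infty}\frac1\sigma\ln\big|\Psi(e^{-i\pi/4}\sigma^{3/2})\big|\ge\frac{\sqrt3}2\Big(\frac\pi4\Big)^{1/3}>0.79 . \label{eq:rate}
\end{equation}

A similar bound holds on every finite interval. Let $\Psi^*(S)\ge1$ be the maximum of $|\Psi(e^{-i\pi/4}\sigma^{3/2})|$ for $0\le\sigma\le S$. In the sector we have $\re\sigma^2\ge|\sigma|^2/2$. The maximum principle on $|\sigma|\le S$ therefore gives
$$
\big|G(\sigma)e^{-2\Gamma\sigma^2/S}\big|\le3\Psi^*(S).
$$
Taking $\gamma=0.9$ in Eq.~(\ref{eq:lower}) and $\sigma=\gamma S/(4\Gamma)$, we get $\Psi^*(S)\ge e^{S/250}/C$. We choose $S=\kappa L$ and use Eq.~(\ref{eq:env}), which leads to the following conclusion.

\medskip
\emph{For all large $\Delta p$ there is a time $t_1\in[t_*,\kappa t_*\ln c]$ such that}
\begin{equation}
\overline M(t_1)\ge(\ln\Delta p)^{\kappa/300}\;\overline M(t_*). \label{eq:revival}
\end{equation}

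\noindent In particular, the decay predicted by Eq.~(\ref{eq:sinc}) is reversed for every waterbag with $0<M_0<1$ and sufficiently high energy.

\section{Conclusion}

We have derived the magnetization of a high-energy waterbag in the HMF model from the Vlasov equation, with a bound on the error. Equation~(\ref{eq:main}) contains the free-streaming law as its first stage. It then describes a $t^{-3/2}$ decay at the velocity~(\ref{eq:pr}), followed by a revival of the two counter-propagating waves. This revival requires neither finite-$N$ noise nor any preparation of the initial state, and its shape does not depend on the angular profile.

The result is asymptotic, and its small parameter decreases only logarithmically. For $M_0=0.6$ and $U=20$, the values used in Ref.~\cite{bach09}, Eq.~(\ref{eq:c}) gives $c\approx4.4$, and we claim no quantitative accuracy at such energies. The proof also stops while $\delta$ is still small, before particles are trapped. It is natural to regard the revival as the first stage of the two clusters seen in simulations, but their saturation is not established here. Following the growth into that regime is the natural next step.

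\end{document}
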